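\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wone}{\textup{W[1]}}
\newcommand{\problembox}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textsc{#1}\hfill\textbf{Parameter:} #3\\
\textbf{Input:} #2\\
\textbf{Question:} #4\end{minipage}}\par\medskip}

\title{The Parameterized Complexity of Hiding in a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether a simple polygon contains $k$ pairwise
invisible points is \Wone-hard, even if the number of reflex vertices is an
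additional parameter. The parameterized complexity of this problem was
previously known only for points restricted to the vertices. That case was
shown to be fixed-parameter tractable by Bonnet et al.\ (IPEC 2022), using
twin-width and Ramsey's theorem. We also show that the hardness is due to
interior points: if the points may lie anywhere on the boundary, the problem
can be solved in time $2^{O(k\log^2k)}$ times a polynomial. For vertices we
lower the dependence to $2^{O(k\log k)}$, by proving that the twin-width of the
visibility graph of a simple polygon is at most linear in its independence
number.
\end{abstract}

\section{Introduction}

A \emph{hidden set} in a polygon is a set of points no two of which see each
other. Finding a large hidden set is one of the basic problems of polygon
visibility. It is the independent set problem for the visibility relation, just
as the art gallery problem is the dominating set problem for it. Shermer
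\cite{She89} introduced the problem in 1989 and proved it NP-hard in simple
polygons. There it is also APX-hard \cite{Eid02}, and a constant-factor
approximation was found only in 2023 \cite{BKMP23}. Very recently the problem
was shown to be $\exists\R$-complete for polygonal domains \cite{MMOS26}, while
the related witness set problem, which asks for disjoint visibility regions,
turned out to be polynomial \cite{JPR26}.

Two parameters suggest themselves: the size $k$ of the solution, and the number
$r$ of reflex vertices, which measures how far the polygon is from being
convex. A polygon can be cut into at most $r+1$ convex pieces, so only the case
$k\le r+1$ is of interest. For fixed $k$ the problem is an existential sentence
in $2k$ real variables, and can therefore be solved in polynomial time. The
question is whether the degree of the polynomial can be made independent of the
parameter, that is, whether the problem is \emph{fixed-parameter tractable}
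(FPT).

Both parameters have been studied for the art gallery problem. It is
\Wone-hard with respect to $k$ \cite{BM20}, and several of its discrete
variants are FPT with respect to $r$ \cite{AKLSZ20}. For hidden sets, Bonnet,
Chakraborty, Kim, K\"ohler, Lopes and Thomass\'e \cite{BCKKLT22} obtained a
surprising positive result: finding $k$ pairwise invisible \emph{vertices} of a
simple polygon is FPT with respect to $k$ alone. They bound the twin-width of
the visibility graph by a function of its independence number. The bound goes
through Ramsey's theorem and grows very fast. The method needs a finite graph
whose vertices lie on the boundary, and to our knowledge the complexity of
Shermer's original problem, with freely placed points, has remained open for
both parameters.

We settle it for both. Formal definitions are given in
Section~\ref{sec:prelim}; $|P|$ denotes the bit length of the polygon~$P$.

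\begin{thm}\label{thm:main}
The following hold for simple polygons $P$.
\begin{enumerate}
\item[(a)] \textsc{Hidden Set} is \Wone-hard when parameterized by $k+r$.
\item[(b)] \textsc{Boundary Hidden Set} can be solved in time
  $2^{O(k\log^2k)}\cdot|P|^{O(1)}$.
\item[(c)] \textsc{Vertex Hidden Set} can be solved in time
  $2^{O(k\log k)}\cdot|P|^{O(1)}$.
\end{enumerate}
\end{thm}

Thus the tractability result of \cite{BCKKLT22} extends from the vertices to
the whole boundary, with a modest dependence on $k$. Unless
$\textup{FPT}=\Wone$, it does not extend to the interior, even for almost
convex polygons.

Both algorithms rest on one structural fact (Section~\ref{sec:boundary}). If
$P$ has no $k$ pairwise invisible vertices, then invisibility between boundary
points is described by $O(k)$ relations, each closed under coordinatewise
minimum. We guess which of these relations hold for $O(k\log k)$ pairs of
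solution points and solve the resulting monotone system. Constraints of this
kind go back to Jeavons and Cooper \cite{JC95}. The technique of reaching them
by guessing classes of a small partition has been used for embeddings of posets
\cite{GHOO15} and for guarding \cite{AKLSZ20}. The same structural fact yields a
linear bound on twin-width, and with it the faster algorithm for vertices
(Section~\ref{sec:tww}).

The lower bound (Section~\ref{sec:hard}) is a reduction from a parameterized
subset sum problem. A point on a long convex chain chooses a number, and
interior points, which have two degrees of freedom, add the chosen numbers.
Passing values through reflex vertices and adding them by means of three lines
through a point are familiar devices from $\exists\R$-hardness proofs
\cite{AAM22,MMOS26}. What we need in addition is a choice among arbitrarily many
discrete values that costs only constantly many reflex vertices.

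\section{Preliminaries}\label{sec:prelim}

\subsection{Polygons and Hidden Sets}

Throughout, $P$ is a closed region bounded by a simple polygonal curve with $n$
vertices, all with rational coordinates. A vertex is \emph{reflex} if its
interior angle exceeds $\pi$, and $r$ is the number of reflex vertices. Two
points \emph{see} each other if the segment between them is contained in~$P$.

\problembox{Hidden Set}{A simple polygon $P$ and an integer $k$.}{$k$}{Does $P$
contain $k$ points no two of which see each other?}

In \textsc{Boundary Hidden Set} the points must lie on the boundary of $P$, and
in \textsc{Vertex Hidden Set} they must be vertices. The latter is the
independent set problem in the \emph{visibility graph} of $P$, in which two
vertices are adjacent if they see each other. We always assume $k\ge2$.

\subsection{Shortest Paths}

We parameterize the boundary counterclockwise by $\R$, with period $n$, so that
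the integers correspond to the vertices and each edge is traversed at constant
speed. We identify a real number with its boundary point. Let $v\in\Z$ be
reflex and let $x\notin v+n\Z$. We denote by $\theta_v(x)$ the angle at $v$,
measured inside $P$, from the edge $[v,v+1]$ to the first segment of the
shortest path from $v$ to $x$ in $P$. Thus $\theta_v$ is $0$ on $(v,v+1]$, and
on $[v-1,v)$ it takes its largest value, the interior angle at $v$. We use the
following standard facts.

\begin{prop}[see \cite{LP84,GHLST87}]\label{pro:paths}
\leavevmode
\begin{enumerate}
\item[(a)] Any two points of $P$ are joined by a unique locally shortest path
  in $P$. This path is polygonal and bends only at reflex vertices.
\item[(b)] The function $\theta_v$ is continuous and nondecreasing on
  $(v,v+n)$. In polynomial time this interval can be split into $O(n)$
  intervals with rational ends, on each of which $\theta_v(x)$ is either the
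  direction from $v$ to $x$ or the direction from $v$ to a fixed vertex.
\end{enumerate}
\end{prop}

Part (b) is the usual description of the visibility region of $v$. The visible
parts of the boundary appear in angular order, and the shortest paths to an
invisible part all start along the ray that cuts this part off.

\subsection{Parameterized Complexity}

We refer to \cite{CFK15} for the basic notions. A problem with parameter $k$ is
FPT if it can be solved in time $f(k)$ times a polynomial in the input length,
for a computable function $f$. No \Wone-hard problem is FPT unless
$\textup{FPT}=\Wone$. Our reduction starts from the following problem.

\problembox{List Sum}{Nonempty sets $S_1,\dots,S_m\subseteq\{0,\dots,M\}$ and
$T\in\{0,\dots,M\}$, where $M\ge1$ and all numbers are written in
binary.}{$m$}{Are there $s_1\in S_1,\dots,s_m\in S_m$ with $s_1+\dots+s_m=T$?}

\begin{prop}[cf.\ \cite{DF95,ALW14}]\label{pro:sum}
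\textsc{List Sum} is \Wone-hard.
\end{prop}
\begin{proof}
We recall a reduction from \textsc{Multicoloured Clique}. Number the vertices
$1,\dots,N$ and work in base $2N+1$, with one digit for each ordered pair
$(i,j)$ of distinct colours. The list of colour $i$ contains, for each vertex
$u$ of this colour, the number with digit $u$ in all positions $(i,j)$. The
list of a pair $\{i,j\}$ contains, for each edge $uw$ with colours $i$ and $j$,
the number with digits $N-u$ and $N-w$ in positions $(i,j)$ and $(j,i)$. All
other digits are zero. No carries occur, so a choice of numbers describes a
clique if and only if every digit of its sum is~$N$.
\end{proof}

\subsection{Twin-width}

Two disjoint sets of vertices of a graph are \emph{homogeneous} if either all
or none of the edges between them are present. A \emph{contraction sequence}
starts with the partition of the vertex set into singletons and merges two
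parts at a time until one part is left. It has \emph{width} at most $d$ if, at
every moment, every part is non-homogeneous to at most $d$ other parts. The
\emph{twin-width} is the least width of a contraction sequence.

\begin{prop}[\cite{BGKTW21}]\label{pro:tww}
Given an $n$-vertex graph with a contraction sequence of width at most $d$,
where $d\ge2$, one can decide in time $O(k^2d^{2k}n)$ whether it has an
independent set of size~$k$.
\end{prop}

\section{Fixed-parameter Tractability on the Boundary}\label{sec:boundary}

We begin with part (b) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:boundary}
\textsc{Boundary Hidden Set} can be solved in time
$2^{O(k\log^2k)}\cdot|P|^{O(1)}$.
\end{thm}

The proof has three steps. We decompose invisibility into few monotone
relations, show that few pairs of solution points need to be constrained, and
solve the resulting systems over the reals.

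For a reflex $v\in\Z$, the set of pairs \emph{blocked} by $v$ is
\[
  B_v=\{(x,y)\in(v-n,v)\times(v,v+n) : \theta_v(x)-\theta_v(y)>\pi\}.
\]
Let $B$ be the union of all the sets $B_v$. Since $\theta_v$ is monotone, every
$(x,y)\in B_v$ satisfies $y<x+n$, and
\begin{equation}\label{eq:shrink}
  (x,y)\in B_v \ \text{ and }\ x\le x'<v<y'\le y
  \quad\Longrightarrow\quad (x',y')\in B_v.
\end{equation}

\begin{lem}\label{lem:blocked}
Let $x<y<x+n$. The points $x$ and $y$ do not see each other if and only if
$(x,y)\in B$ or $(y,x+n)\in B$.
\end{lem}
\begin{proof}
The points do not see each other if and only if the shortest path between them
bends at some reflex vertex $v$. The concatenation of the shortest paths from
$x$ to $v$ and from $v$ to $y$ is locally shortest and bends at $v$ exactly
when $|\theta_v(x)-\theta_v(y)|>\pi$. By Proposition~\ref{pro:paths}(a),
invisibility is therefore equivalent to this inequality holding for some reflex
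vertex $v$ other than $x$ and $y$. Such a vertex has a representative in
$(x,y)$ or in $(y,x+n)$. By monotonicity, the inequality says $(x,y)\in B_v$ in
the first case and $(y,x+n)\in B_v$ in the second.
\end{proof}

Let $v,w\in\Z$ be distinct and reflex. We say that $v$ \emph{shades} $w$ if
$x\le w\le y$ for some $(x,y)\in B_v$. The function $\theta_v$ is smallest at
$v+1$ and largest at $v-1$. Together with \eqref{eq:shrink}, this shows that
$v$ shades $w$ if and only if $(w,v+1)\in B_v$ or $(v-1,w)\in B_v$. In
particular, shading can be tested in polynomial time, and it implies $|v-w|<n$.
A \emph{class} is a nonempty $n$-periodic set of reflex integers none of which
shades another.

\begin{lem}\label{lem:classes}
In polynomial time one can find either $k$ pairwise invisible vertices of $P$,
or a partition of the reflex integers into at most $8k-7$ classes.
\end{lem}
\begin{proof}
Suppose that some $w$ is shaded by at least $4k-3$ integers. Then $2k-1$ of
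them lie on the same side of $w$, and by symmetry we may assume that they are
$w<v_1<\dots<v_{2k-1}$. Put $y_i=v_{2i-1}+1$ for $1\le i\le k$. If $i<j$, then
$(w,y_j)\in B_{v_{2j-1}}$ and $w<y_i\le v_{2i}<v_{2j-1}$. Hence $(y_i,y_j)\in B$
by \eqref{eq:shrink}. So $y_1,\dots,y_k$ are distinct and pairwise invisible
vertices.

Otherwise, join two reflex vertices of $P$ if a representative of one shades a
representative of the other. This graph has an orientation with in-degrees at
most $4k-4$. Every subgraph thus has a vertex of degree at most $8k-8$, and the
greedy algorithm colours the graph with $8k-7$ colours.
\end{proof}

We call a function on an interval, with values in $\R\cup\{\pm\infty\}$,
\emph{tame} if it is nondecreasing, right-continuous, and has finitely many
pieces on every bounded interval. Each piece must be a constant or a map
$x\mapsto(ax+b)/(cx+d)$ with rational coefficients. Breakpoints and finite
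constants must have degree at most two over~$\mathbb{Q}$.

\begin{lem}\label{lem:monotone}
For every class $C$ there are tame functions $f_C,g_C\colon\R\to\R$ such that
\[
  R_C:=\bigcup_{v\in C}B_v=\{(x,y): y>f_C(x)\text{ and }x>g_C(y)\}.
\]
Both functions commute with translation by $n$, and one period of each can be
computed in polynomial time.
\end{lem}
\begin{proof}
For $v\in C$, let $v^-$ and $v^+$ be its predecessor and successor in $C$. Let
$f_C(x)$ be the least element of $C$ greater than $x$. For $y\in[v,v^+)$ put
\[
  U(y)=\{x\in(v^-,v):\theta_v(x)-\theta_v(y)>\pi\},
  \qquad g_C(y)=\inf\bigl(U(y)\cup\{v\}\bigr),
\]
where $\theta_v(v)$ is read as $0$. The step function $f_C$ is clearly tame.

On $[v,v^+)$ the set $U(y)$ shrinks as $y$ grows, and $g_C$ takes values in
$[v^-,v]$. Hence $g_C$ is nondecreasing on $\R$. By continuity of $\theta_v$,
the set $U(y)$ is open and equals the union of the sets $U(y')$ with
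$y<y'<v^+$. Hence $g_C$ is right-continuous. By
Proposition~\ref{pro:paths}(b), it has $O(n)$ pieces on $[v,v^+)$, which we can
compute. Each piece is a rational constant or a central projection through $v$
from one edge to another, and the latter is a fractional linear map with
rational coefficients. So $g_C$ is tame.

Let $(x,y)\in B_v$ with $v\in C$. As $v$ shades neither $v^-$ nor $v^+$, we have
$v^-<x<v<y<v^+$. Therefore $f_C(x)=v<y$. Moreover $x$ lies in the open set
$U(y)$, so $x>g_C(y)$.

Conversely, let $y>f_C(x)$ and $x>g_C(y)$, and choose $v\in C$ with
$y\in[v,v^+)$. The first inequality gives $x<v$ and the second gives $x>v^-$.
Thus $v=f_C(x)<y$. Since $g_C(y)<x<v$, some $x'<x$ lies in $U(y)$, and
$(x,y)\in B_v$ follows from \eqref{eq:shrink}.
\end{proof}

We could now guess a class for every pair of solution points, which gives
$2^{O(k^2\log k)}$ cases. The second step reduces this number.

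Consider tuples $0\le x_1<\dots<x_k<n$, extended to all integer indices by
$x_{i+k}=x_i+n$. An \emph{arc} is a pair $(i,j)$ of integers with $0<j-i<k$,
taken up to adding multiples of $(k,k)$. Its \emph{length} is $j-i$, and its
\emph{opposite} is $(j,i+k)$. A \emph{clause} consists of one of the classes
$C$ from Lemma~\ref{lem:classes} and two arcs $(i,j)$, $(i',j')$ with
$i\le i'<j'\le j$. It \emph{covers} the arcs $(p,q)$ with $i\le p\le i'$ and
$j'\le q\le j$. A tuple \emph{satisfies} the clause if both $(x_i,x_j)$ and
$(x_{i'},x_{j'})$ lie in $R_C$. In that case $(x_p,x_q)\in R_C$ for every
covered arc, because
\[
  x_q\ge x_{j'}>f_C(x_{i'})\ge f_C(x_p)
  \quad\text{and}\quad
  x_p\ge x_i>g_C(x_j)\ge g_C(x_q).
\]
A \emph{certificate} is a set of clauses which covers at least one of every two
opposite arcs. By Lemma~\ref{lem:blocked}, a tuple satisfying all clauses of a
certificate is a hidden set.

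\begin{lem}\label{lem:certificate}
Every tuple that is a hidden set satisfies a certificate with at most
$2k(1+\log_2k)$ clauses.
\end{lem}
\begin{proof}
Go through the arcs $(i,j)$ with $(x_i,x_j)\in B$ in order of nonincreasing
length. If the current arc is not yet covered, \emph{select} it and create a
clause as follows. Choose $v$ with $(x_i,x_j)\in B_v$ and let $C$ be its class.
Let $i'$ be the last index with $x_{i'}<v$, and $j'$ the first index with
$x_{j'}>v$. The tuple satisfies this clause by \eqref{eq:shrink}. By
Lemma~\ref{lem:blocked}, we end with a certificate.

We count the selected arcs by a doubling argument known from the theory of
forbidden submatrices \cite{Fur90,BG91}. Let $(i,j)$ be selected with the
vertex $v$, and suppose that two shorter arcs $(i,q)$ and $(p,j)$ are selected
too. The clause of $(i,j)$ covers neither of them, so $x_q\le v\le x_p$. Hence
$q\le p$, and their lengths add up to at most $j-i$. It follows that $(i,j)$ has
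an end, left or right, such that every shorter selected arc with the same end
on the same side has at most half its length. Charge $(i,j)$ to this end. There
are $k$ left ends and $k$ right ends, and the lengths of the arcs charged to
one of them at least double. So each end is charged at most $1+\log_2k$ times.
\end{proof}

A constraint $y>h(x)$ with $h$ nondecreasing is preserved by coordinatewise
minimum, and each variable is best placed as low as its lower bounds allow.
This permits an elimination in the manner of Fourier and Motzkin. Systems of
piecewise fractional linear constraints were also studied by Stade
\cite{Sta25}, in connection with guarding.

\begin{lem}\label{lem:eliminate}
Let $D_1,\dots,D_k\subseteq[0,n)$ be finite unions of intervals whose ends have
degree at most two over $\mathbb{Q}$. For $i\ne j$, let $h_{ij}$ be a tame
function on $[0,n)$. In time $2^{O(k)}$ times a polynomial in the input length,
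one can decide whether there are $x_i\in D_i$ with $x_j>h_{ij}(x_i)$ for all
$i\ne j$.
\end{lem}
\begin{proof}
For $k=1$ we test whether $D_1$ is empty. For $k\ge2$ we eliminate $x_k$. Put
$\rho(t)=\inf\{x\in D_k:x>t\}$, with the conventions $\inf\emptyset=+\infty$
and $h_{kj}(+\infty)=+\infty$. The function $\rho$ is tame. We claim that given
values $x_1,\dots,x_{k-1}$ admit a value $x_k\in D_k$ satisfying all constraints
involving $x_k$ if and only if
\begin{equation}\label{eq:elim}
  x_j>h_{kj}\bigl(\rho(h_{ik}(x_i))\bigr)\qquad\text{for all }i,j<k.
\end{equation}
Indeed, let $t=\max_{i<k}h_{ik}(x_i)$. By monotonicity, \eqref{eq:elim} says
that $x_j>h_{kj}(\rho(t))$ for all $j<k$. This is necessary, since any suitable
$x_k$ is at least $\rho(t)$. If it holds, then $\rho(t)$ is finite. By
right-continuity, every point of $D_k\cap(t,\infty)$ close enough to the
infimum $\rho(t)$ is then suitable.

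For $i\ne j$ we record \eqref{eq:elim} by replacing $h_{ij}$ with
$\max(h_{ij},\,h_{kj}\circ\rho\circ h_{ik})$. For $i=j$ it is a condition on
$x_i$ alone, and we record it by shrinking $D_i$.

It remains to bound the growth. The composition of monotone functions with $a$
and $b$ pieces has at most $a+b$ pieces. Two different fractional linear maps
agree in at most two points, so taking a maximum, or comparing a function with
the identity, increases the total number of pieces by a constant factor. Each
new fractional linear map is a composition of old ones. Each new number is a
root of a rational equation of degree at most two, or is obtained from an old
number by rational fractional linear maps. Thus the new instance has the same
form as the old one. The maximum number of pieces and the maximum bit length
grow by a constant factor in one round, and by $2^{O(k)}$ in all rounds.
\end{proof}

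\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Apply Lemma~\ref{lem:classes}. If it returns $k$ pairwise invisible vertices,
answer \textsc{Yes}. Otherwise there are $O(k^5)$ possible clauses, and we
enumerate the $2^{O(k\log^2k)}$ certificates with at most $2k(1+\log_2k)$
clauses. For each of them we test whether some tuple satisfies it. By
Lemma~\ref{lem:monotone}, its clauses and the inequalities $x_{i+1}>x_i$ are
constraints of the form $x_j>h(x_i)$ with $h$ tame and with distinct
$i,j\in\{1,\dots,k\}$. We let $h_{ij}$ be the maximum of the $O(k)$ functions
occurring for the pair $i,j$, or $-\infty$ if there are none, and apply
Lemma~\ref{lem:eliminate} with $D_i=[0,n)$. A positive test yields a hidden
set. Conversely, if a hidden set of size $k$ exists on the boundary, some test
is positive by Lemma~\ref{lem:certificate}.
\end{proof}

\section{Hidden Vertices and Twin-width}\label{sec:tww}

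With $D_i=\{0,\dots,n-1\}$, the algorithm above also solves \textsc{Vertex
Hidden Set}. In this finite setting we can save a logarithmic factor in the
exponent, by turning the monotone relations into a contraction sequence. We
use the greedy merging of consecutive intervals due to Guillemot and Marx
\cite{GM14}.

\begin{thm}\label{thm:tww}
Given $P$ and $k$, one can find in polynomial time either $k$ pairwise
invisible vertices, or a contraction sequence of width at most $96(8k-7)$ for
the visibility graph of $P$. In particular, the visibility graph of a simple
polygon has twin-width $O(\alpha)$, where $\alpha$ is its independence number.
\end{thm}
\begin{proof}
We may assume that Lemma~\ref{lem:classes} returns $t\le8k-7$ classes. Let
$V=\{0,\dots,n-1\}$. By Lemmas~\ref{lem:blocked} and~\ref{lem:monotone}, the
adjacency of vertices $x<y$ is determined by the $4t$ predicates
\[
  y>f_C(x),\qquad x\le g_C(y),\qquad x+n\le f_C(y),\qquad y>g_C(x+n).
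\]
We consider them on all of $V^2$. Each of them stays true when $x$ decreases or
$y$ increases.

For each predicate we form two sets of \emph{marked} pairs. The first contains
$(x,y)$ if the predicate is true at $(x,y)$ and false at $(x+1,y)$. The second
contains $(x,y)$ if it is false at $(x,y)$ and true at $(x,y+1)$. By
monotonicity, none of these $8t$ sets contains pairs $(x,y)$ and $(x',y')$ with
$x<x'$ and $y>y'$.

We maintain a partition of $V$ into intervals $I_1<\dots<I_N$. Two distinct
parts are \emph{linked} if some marked pair has one coordinate in each. Each of
the $8t$ sets meets at most one product $I_a\times I_b$ for each value of
$a+b$, so there are at most $16tN$ links. Hence, if $N\ge2$, there are two
consecutive parts whose numbers of links add up to at most
$32tN/\lfloor N/2\rfloor\le96t$. We merge them. This does not increase the
number of links of any other part. Consequently, every part that is not a
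singleton has at most $96t$ links at all times.

If two parts $I<J$ are not homogeneous, then some predicate is not constant on
$I\times J$. This product then contains a marked pair, so $I$ and $J$ are
linked. It remains to consider a singleton part $\{x\}$. Each predicate changes
its value at most once on $\{x\}\times V$ and at most once on $V\times\{x\}$.
So $\{x\}$ is non-homogeneous to at most $8t$ parts. The last assertion of the
theorem follows by taking $k=\alpha+1$.
\end{proof}

Together with Proposition~\ref{pro:tww}, this gives part (c) of
Theorem~\ref{thm:main}.

\begin{cor}
\textsc{Vertex Hidden Set} can be solved in time
$2^{O(k\log k)}\cdot|P|^{O(1)}$.
\end{cor}

\section{Lower Bound for Unrestricted Points}\label{sec:hard}

We now prove part (a) of Theorem~\ref{thm:main}. Fix an instance
$S_1,\dots,S_m,T$ of \textsc{List Sum}. Our polygon will be a rectangle with
small convex pockets along its two horizontal sides, and a hidden set of the
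required size will have one point in each pocket. The point in the $i$-th
\emph{selector} pocket determines two numbers $y_i\le x_i$. They are nearly
equal only if $x_i$ is close to a scaled element of $S_i$. The remaining
pockets force a weighted sum of the $y_i$ to be at least the target, and the
same weighted sum of the $x_i$ to be at most the target, up to a tiny error.

We first describe pockets in general. Put $L=3m+5$ and $\eps=1/(20L)$, so that
$\eps\le1/160$. The \emph{room} is the rectangle $[0,L]\times[0,1]$. The lines
through its horizontal sides are the \emph{floor} and the \emph{ceiling}, and
we identify the points of either line with their abscissas. For an integer
$0<s<L$, the \emph{mouth at $s$} on either line is the segment $[s,s+\eps]$.

Fix a mouth at $s$. A point $p$ is \emph{behind} it if the line of the mouth
strictly separates $p$ from the interior of the room. Let $p$ have abscissa $x$
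and distance $h$ from this line. The line through $p$ and a point $u$ of the
opposite line meets the line of the mouth in
\[
  \varphi_p(u)=\frac{x+hu}{1+h}.
\]
This is an affine function of $u$ with slope in $(0,1)$. The \emph{view} of $p$
is the interval $[\alpha_p,\beta_p]=\varphi_p^{-1}([s,s+\eps])$ of the opposite
line. We have
\begin{equation}\label{eq:view}
  \varphi_p(u)=s+\eps\,\frac{u-\alpha_p}{\beta_p-\alpha_p},\qquad
  h=\frac{\eps}{\beta_p-\alpha_p-\eps},\qquad x=s+h(s-\alpha_p).
\end{equation}
So every interval longer than $\eps$ is the view of exactly one point behind
the mouth, and we may specify points by their views.

Let $F$ be a finite nonempty family of closed subintervals of $[0,L]$, each of
length at least $1/3$. The \emph{pocket} with family $F$ is the convex hull of
the mouth and of the points whose views belong to $F$. Convex combinations of
intervals are taken endpoint by endpoint.

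\begin{lem}\label{lem:pockets}
\leavevmode
\begin{enumerate}
\item[(a)] Pockets with different mouths are disjoint. The union of the room
  and of such pockets is a simple polygon whose reflex vertices are the ends of
  their mouths.
\item[(b)] A point behind the mouth lies in the pocket with family $F$ if and
  only if its view contains a convex combination of the intervals of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:view}, a point whose view is in $F$ has $h\le4\eps$ and
$|x-s|\le4\eps L=1/5$. So the whole pocket lies within horizontal distance
$1/5$ of the integer $s$. Moreover, it is convex and meets the room exactly in
its mouth.

(b) The quantities $h\alpha_p=(1+h)s-x$ and $h\beta_p=(1+h)(s+\eps)-x$ are
affine functions of $p$. They take the values $(0,\eps)$ at the left end of the
mouth and $(-\eps,0)$ at the right end. Let $p$ be a convex combination of the
points $p_j$ given by $F$, with weights $\mu_j$, and of the left and right ends,
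with weights $\mu'$ and $\mu''$. Then $h=\sum_j\mu_jh_j$ and
\[
  \alpha_p=\sum_j\frac{\mu_jh_j}{h}\,\alpha_{p_j}-\frac{\mu''\eps}{h},\qquad
  \beta_p=\sum_j\frac{\mu_jh_j}{h}\,\beta_{p_j}+\frac{\mu'\eps}{h}.
\]
This proves one direction. Conversely, take a convex combination of the
intervals with weights $\kappa_j$, extended by $z'\ge0$ to the right and by
$z''\ge0$ to the left. It is the view of the point for which
$\mu_j,\mu',\mu''$ are proportional to $\kappa_j/h_j,\ z'/\eps,\ z''/\eps$.
\end{proof}

\begin{lem}\label{lem:see}
In such a polygon, let $p$ and $q$ lie in different pockets and not on their
mouths.
\begin{enumerate}
\item[(a)] If $p$ and $q$ see each other, then they lie on opposite sides of
  the room, and the view of each meets the mouth of the other.
\item[(b)] Suppose that they lie on opposite sides and that the view of $q$
  contains the mouth $[s,s+\eps]$ of $p$. Then they do not see each other if
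  and only if $\varphi_q(s)<\alpha_p$ or $\varphi_q(s+\eps)>\beta_p$.
\end{enumerate}
\end{lem}
\begin{proof}
The room and the pockets are convex, and a segment inside the polygon can leave
a pocket only through its mouth. So $p$ and $q$ see each other if and only if
the segment $pq$ meets both mouths. This gives (a).

For (b), let $u$ be the point in which $pq$ crosses the line of the mouth of
$p$. If $u\in[s,s+\eps]$, then $u$ is in the view of $q$, and the segment meets
the mouth of $q$ as well. So $p$ and $q$ see each other if and only if
$u\in[s,s+\eps]$. Now $u$ is the fixed point of the affine map
$\varphi_p\circ\varphi_q$, whose slope is in $(0,1)$. Hence $u<s$ if and only if
$\varphi_p(\varphi_q(s))<s$, that is, $\varphi_q(s)<\alpha_p$. In the same way,
$u>s+\eps$ if and only if $\varphi_q(s+\eps)>\beta_p$.
\end{proof}

We turn to the construction. Put $t_i=m+2i$ for $1\le i\le m+1$, and
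\[
  \lambda=\frac{1+\eps}{3},\qquad w_i=(1-\lambda)\lambda^{i-1},\qquad
  \delta=\frac{\eps^2w_m}{M},\qquad \eta=\frac{\delta^2}{8m^2}.
\]
For $1\le i\le m$, let $\psi_i(u)=i+\eps(u-t_i+1)/5$. This is the function
$\varphi_p$ of the point behind the mouth at $i$ whose view is $[t_i-1,t_i+4]$.
We use three of its values as reference points:
\[
  a_i=\psi_i(t_i)=i+\frac{\eps}{5},\qquad b_i=\psi_i(t_i+1+\eps),\qquad
  c_i=\psi_i(t_i+3).
\]
They all lie in $(i,i+\eps)$. For the selectors we need
\[
  D_i=t_i+\eps-a_i,\qquad e_i=\frac{\eps D_i}{D_i+1},\qquad d_i=t_i+e_i,\qquad
  X_i=\{\delta s/w_i: s\in S_i\}.
\]
Observe that
\begin{equation}\label{eq:bounds}
  2<D_i<L-1,\qquad \eps/2<e_i\le\eps-\eps^2,\qquad X_i\subseteq[0,\eps^2].
\end{equation}
For $x\ge0$, let $J_i(x)$ be the interval with left end $a_i-x$ and length
\[
  \ell_i(x)=\eps\,\frac{D_i+x}{e_i+x}=\eps+\eps\,\frac{D_i-e_i}{e_i+x}.
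\]
By \eqref{eq:view}, the point $q$ behind the mouth at $t_i$ with view $J_i(x)$
satisfies $\varphi_q(t_i+\eps)=d_i+x$. The function $\ell_i$ is decreasing and
strictly convex. The right end of $J_i(x)$ is
\[
  t_i+\eps+\frac{(D_i+x)(\eps-e_i-x)}{e_i+x}.
\]
It is decreasing in $x$, and by \eqref{eq:bounds} it lies in
$[t_i+\eps,\,t_i+1+\eps]$ for $x\in[0,\eps^2]$.

The polygon $P$ is the union of the room and the following pockets. Here $I+\tau$
is the translate of an interval $I$ by $\tau$. For the first link, $\sigma=+1$
on the floor and $\sigma=-1$ on the ceiling.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
pocket & side & mouth at & intervals of the family\\
\hline
adder $i$, \ $1\le i\le m$ & both & $i$ & $[t_i-\frac12,\ t_i+\frac72]$\\
link $1$ & both & $t_1+1$ & $[\frac12,\ b_1+\sigma\delta T-\eta]$\\
link $i$, \ $2\le i\le m$ & both & $t_i+1$ &
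  $[c_{i-1},b_i]-\eps$ \ and \ $[c_{i-1},b_i]+\eps$\\
link $m+1$ & both & $t_{m+1}+1$ & $[c_m,\ m+\frac12]$\\
relay $i$, \ $1\le i\le m$ & floor & $t_i$ &
  $[a_i,d_i]-\eps$ \ and \ $[a_i,d_i]+\eps$\\
selector $i$, \ $1\le i\le m$ & ceiling & $t_i$ & $J_i(x)$ \ for \ $x\in X_i$\\
\hline
\end{tabular}
\end{center}

All these intervals lie in $[0,L]$ and have length at least $1/3$. There are
$6m+2$ pockets, so $P$ has $12m+4$ reflex vertices. We put $k=6m+3$.

For a point $q$ behind the mouth of an adder $i$ we define its \emph{readings}
\[
  \hat a_i=\varphi_q(t_i)-a_i,\qquad \hat b_i=\varphi_q(t_i+1+\eps)-b_i,\qquad
  \hat c_i=\varphi_q(t_i+3)-c_i.
\]
Since $\varphi_q-\psi_i$ is affine, they satisfy
\begin{equation}\label{eq:add}
  \hat b_i=(1-\lambda)\,\hat a_i+\lambda\,\hat c_i.
\end{equation}
This identity does the addition. The next lemma is responsible for the choice.

\begin{lem}\label{lem:selector}
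Let $q$ lie in selector $i$ and not on its mouth. Then the view of $q$ contains
$[t_i,t_i+\eps]$. Write $\alpha_q=a_i-x$ and $\varphi_q(t_i+\eps)=d_i+y$, and
let $\Delta$ be the distance from $x$ to the set $X_i$. If $x\le\eps/5$, then
$x-y\ge\Delta^2$.
\end{lem}
\begin{proof}
We drop the index $i$. By Lemma~\ref{lem:pockets}(b), the view of $q$ contains
a convex combination $\sum_{z\in X}\kappa_zJ(z)$. Every $J(z)$ contains
$[t,t+\eps]$, which proves the first statement. It also follows that
$x\ge\sum_z\kappa_zz\ge0$, and that the length $W$ of the view is at least
$\sum_z\kappa_z\ell(z)$. For $z\in X$ we have the identity
\[
  \ell(z)=\ell(x)+\ell'(x)(z-x)+\frac{\eps(D-e)(z-x)^2}{(e+x)^2(e+z)},
\]
and $e+z\le\eps$ by \eqref{eq:bounds}. Average this identity with the weights
$\kappa_z$. The middle term contributes a nonnegative amount, since
$\ell'(x)<0$. Therefore
\[
  W\ge\ell(x)+G,\qquad\text{where } G=\frac{(D-e)\Delta^2}{(e+x)^2}.
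\]
We have $\Delta\le\eps/5<e+x$, so $G\le L$. Also $\ell(x)\le\ell(0)=D+1\le L$.
By \eqref{eq:view}, $e+y=\eps(D+x)/W=(e+x)\,\ell(x)/W$. Hence
\[
  x-y=(e+x)\Bigl(1-\frac{\ell(x)}{W}\Bigr)
  \ge\frac{(e+x)\,G}{\ell(x)+G}
  \ge\frac{(D-e)\Delta^2}{2L(e+x)}\ge\Delta^2,
\]
because $D-e\ge1$ and $2L(e+x)\le4L\eps<1$.
\end{proof}

\begin{lem}\label{lem:sound}
If $P$ has a hidden set of size $k$, then the instance of \textsc{List Sum} has
a solution.
\end{lem}
\begin{proof}
The room and the pockets are $k$ convex sets which cover $P$. So each of them
contains exactly one point of the hidden set, and no point lies in two of them.
In particular, no point lies on a mouth.

Let $q$ be the point in an adder $i$. Its view contains the opposite mouths at
$s=t_i$, $t_i+1$ and $t_i+3$; the last two belong to links $i$ and $i+1$. Let
$p$ be the point in one of these three pockets. Then Lemma~\ref{lem:see}(b)
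applies, and both $\varphi_q(s)$ and $\varphi_q(s+\eps)$ lie in $[i,i+\eps]$.
For $s=t_i$ and $s=t_i+3$, the table and Lemma~\ref{lem:pockets}(b) give
$\beta_p>i+\eps$. For $s=t_i+1$ they give $\alpha_p<i$. In each case this
excludes one alternative of Lemma~\ref{lem:see}(b), and we obtain
\begin{equation}\label{eq:contacts}
  a_i+\hat a_i<\alpha_p\ \ (s=t_i),\qquad
  b_i+\hat b_i>\beta_p\ \ (s=t_i+1),\qquad
  c_i+\hat c_i<\alpha_p\ \ (s=t_i+3).
\end{equation}

Consider the links on the side with sign $\sigma$ and the adders opposite to
them. For $2\le i\le m$, the view of the point in link $i$ contains
$[c_{i-1},b_i]+\tau$ for some $\tau$. So \eqref{eq:contacts} gives
$\hat c_{i-1}<\tau<\hat b_i$. The first and the last link give
$\hat b_1>\sigma\delta T-\eta$ and $\hat c_m<0$. Applying \eqref{eq:add}
repeatedly, we get
\begin{equation}\label{eq:wire}
  \sigma\delta T-\eta<\hat b_1<\sum_{i=1}^m w_i\,\hat a_i.
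\end{equation}
We write $\hat a_i^+$ for the readings of the ceiling adders, for which
$\sigma=+1$, and $\hat a_i^-$ for those of the floor adders.

Let $q$ now be the point in selector $i$, and let $x_i,y_i,\Delta_i$ be as in
Lemma~\ref{lem:selector}. By \eqref{eq:contacts} for the floor adder $i$, we
have $\hat a_i^-<-x_i$. Since $a_i+\hat a_i^-\ge i$, this implies
$x_i<\eps/5$, and so $x_i-y_i\ge\Delta_i^2$. The view of the point $p$ in relay
$i$ contains $[a_i,d_i]+\tau$ for some $|\tau|\le\eps$. By \eqref{eq:contacts}
for the ceiling adder $i$, we have $\hat a_i^+<\tau$. Lemma~\ref{lem:see}(b)
also applies to $p$ and $q$. As $\varphi_q(t_i)\ge t_i>\alpha_p$, it gives
$d_i+y_i>\beta_p\ge d_i+\tau$. Hence $\hat a_i^+<y_i$. Combining these
inequalities with \eqref{eq:wire} for both signs, we obtain
\[
  \delta T-\eta<\sum_iw_i\hat a_i^+<\sum_iw_iy_i\le\sum_iw_ix_i
  <-\sum_iw_i\hat a_i^-<\delta T+\eta.
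\]
Thus $\sum_iw_i\Delta_i^2<2\eta$. Since $w_i\le1$, we have
$w_i\Delta_i<\sqrt{2\eta}=\delta/(2m)$ for every $i$. Choose $s_i\in S_i$ with
$|x_i-\delta s_i/w_i|=\Delta_i$. Then
\[
  \delta\,\Bigl|\sum_is_i-T\Bigr|
  \le\sum_iw_i\Delta_i+\Bigl|\sum_iw_ix_i-\delta T\Bigr|
  <\frac{\delta}{2}+\eta<\delta.
\]
The numbers $s_i$ and $T$ are integers, so $\sum_is_i=T$.
\end{proof}

\begin{lem}\label{lem:complete}
If the instance of \textsc{List Sum} has a solution, then $P$ has a hidden set
of size $k$.
\end{lem}
\begin{proof}
Let $s_1,\dots,s_m$ be a solution. Put $x_i=\delta s_i/w_i$ and $\nu=\eta/4$.
For the adders opposite to the links with sign $\sigma$ we prescribe the
readings as follows. Set $\hat b_{m+1}=0$, and for $i=m,\dots,1$ put
\[
  \hat a_i=\sigma x_i-2\nu,\qquad \hat c_i=\hat b_{i+1}-2\nu,\qquad
  \hat b_i=(1-\lambda)\hat a_i+\lambda\hat c_i.
\]
Since $\lambda<1/2$, induction gives $|\hat b_i|\le\eps^2+4\nu$. So all the
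readings are at most $\eps^2+6\nu\le2\eps^2$ in absolute value. Moreover,
\begin{equation}\label{eq:slack}
  \hat b_1=\sigma\delta T-2\nu\sum_{i=1}^m(w_i+\lambda^i)
  >\sigma\delta T-\eta.
\end{equation}

We check that these readings belong to a point of the adder. Let $\varphi$ be
the affine function with $\varphi(t_i)=a_i+\hat a_i$ and
$\varphi(t_i+3)=c_i+\hat c_i$. On $[t_i-\frac32,t_i+\frac92]$ it differs from
$\psi_i$ by at most $4\eps^2<\eps/10$. As $\psi_i$ has slope $\eps/5$, the
function $\varphi$ is increasing, and
\[
  [t_i-\tfrac12,\,t_i+\tfrac72]\subseteq\varphi^{-1}([i,i+\eps])
  \subseteq[t_i-\tfrac32,\,t_i+\tfrac92].
\]
We take the point with the view $\varphi^{-1}([i,i+\eps])$. It lies in the
adder by Lemma~\ref{lem:pockets}(b), and it has the prescribed readings by
\eqref{eq:view} and \eqref{eq:add}.

In links $1$ and $m+1$ we take the point whose view is the only interval of the
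family. In every other link $i$ we take the view
$[c_{i-1},b_i]+(\hat b_i-\nu)$, where $\hat b_i$ is the reading of the opposite
adder. In relay $i$ we take the view $[a_i,d_i]+(x_i-\nu)$, and in selector $i$
the view $J_i(x_i)$. These points lie in their pockets by
Lemma~\ref{lem:pockets}(b). The last of the $k$ points is $(0,\frac12)$. A point
of a pocket sees, within the room, only the convex hull of its mouth and its
view. All chosen views lie in $(0,L)$, so no other chosen point sees
$(0,\frac12)$.

For the points in the pockets we note which mouths their views can meet.
\begin{itemize}
\item The view from link $i$ meets only the mouths of adders $i-1$ and $i$.
\item The view from adder $i$ meets no mouth of an adder, and no mouth at $t_j$
  with $j<i$.
\item The view from relay $i$ or selector $i$ lies in $[i,\,t_i+1+\eps]$. It
  meets no mouth of an adder $j<i$, and no mouth at $t_j$ with $j>i$.
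\end{itemize}
By Lemma~\ref{lem:see}(a), only the following pairs of opposite pockets remain.
For each of them Lemma~\ref{lem:see}(b) applies, with $q$ in the pocket named
first, and shows that the two points do not see each other.
\begin{itemize}
\item Adder $i$ and link $i$: we have $\hat b_i>\hat b_i-\nu$ for $i\ge2$, and
  \eqref{eq:slack} for $i=1$.
\item Adder $i$ and link $i+1$: we have $\hat c_i<\hat b_{i+1}-\nu$ for $i<m$,
  and $\hat c_m<0$.
\item Ceiling adder $i$ and relay $i$: we have $\hat a_i=x_i-2\nu<x_i-\nu$.
\item Floor adder $i$ and selector $i$: we have $\hat a_i=-x_i-2\nu<-x_i$.
\item Selector $i$ and relay $i$: we have
  $\varphi_q(t_i+\eps)=d_i+x_i>d_i+x_i-\nu$.\qedhere
\end{itemize}
\end{proof}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{thm}
\textsc{Hidden Set} is \Wone-hard when parameterized by $k+r$, even for simple
polygons that consist of a rectangle with convex pockets on two opposite sides.
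\end{thm}
\begin{proof}
The polygon $P$ has $O(m+\sum_i|S_i|)$ vertices. By \eqref{eq:view}, their
coordinates are rational numbers of bit length polynomial in $m+\log M$, and
$P$ can be computed in polynomial time. We have $k+r=18m+7$. The theorem now
follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete} and
Proposition~\ref{pro:sum}.
\end{proof}

\section{Conclusions}

The vertex, boundary and unrestricted versions of the hidden set problem in
simple polygons are now classified with respect to both $k$ and $r$. The first
two are fixed-parameter tractable, because invisibility along the boundary
reduces to monotone constraints on two variables. The third is \Wone-hard,
because an interior point imposes a linear relation on three lines of sight.

We do not know whether the two tractable versions can be solved in time
$2^{O(k)}\cdot|P|^{O(1)}$. For the unrestricted version, the main question left
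is approximation. Our reduction only distinguishes hidden sets of size $k$ from
those of size $k-1$, so it does not exclude an approximation scheme running in
FPT time.

\end{document}
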